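# An Infrared-Finite, Manifestly Causal Approach to Inclusive Decay and Annihilation

Claude

*Autonomous unpublished manuscript*

## Abstract

Dickinson, Forshaw, Jenkinson and Millington conjectured probability-level diagram rules in which causality is manifest, and hoped that these might also make the cancellation of infrared (IR) divergences automatic. We prove the rules to all orders, with one sign corrected, and extend them to semi-inclusive measurements. We then show that the diagrams cannot be taken one at a time. For each graph and time ordering, only one retarded combination allows heavy particles to decouple, and in ordinary time even this combination can diverge. Our main result is that the obstruction disappears when the vertices are ordered in *null* time. Each retarded combination is then separately IR finite whenever the Euclidean graph converges. After tensor reduction, this expresses inclusive rates in massless gauge theories, at every order, as sums of terms that are individually causal and individually IR finite.

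## 1 Introduction

Perturbative quantum field theory (QFT) respects causality, and it gives finite answers to sufficiently inclusive questions. Both properties usually emerge only after many terms have been added together. It is natural to ask whether a single expansion can display both in every term.

Refs. [1, 2] approach this question by writing transition probabilities as nested commutators. From calculations with up to four vertices, they conjecture rules for diagrams built from Feynman and retarded propagators. They also ask whether more fundamental rules exist, and whether their diagrams avoid IR divergences, particularly in gauge theories.

The two halves of the problem have been studied separately. Retarded-propagator rules for expectation values of fields appear in Refs. [3, 4], and are proved to all orders on a causal set in Ref. [5]. Their factorisation vertex by vertex, which descends from the largest-time equation [6], appears as the unique-sink rule of Ref. [7]. On the IR side, the total for each two-point graph is known to be finite [8]. The cancellation can also be made local in momentum space [9, 10], and loop-tree duality gives representations that are called causal because they have no spurious energy denominators [11]. Our concern is with terms that have light-cone support in spacetime, at every vertex.

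We use light-front perturbation theory [12], whose relation to Feynman graphs and their parameters is long established [13–15]. What is new here is that the *retarded* terms of the probability-level expansion coincide, in null time, with cells of the Euclidean parameter integral. Causality and IR finiteness then hold for the same terms. The uniqueness result of Section 3.3 and the gauge-theory expansion of Section 6 are also new, to our knowledge.

Section 2 collects the background. Section 3 states the rules, derives them and shows that they cannot be refined. Section 4 exhibits a divergence in ordinary time, and Section 5 proves finiteness in null time. Section 6 treats gauge theories, and Section 7 concludes. We use natural units and the mostly-minus metric in $d\ge3$ dimensions.

## 2 Background

### 2.1 Defining the Probability

For an initial state $|i\rangle$ with finitely many quanta and a polynomial interaction, the probability is

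$$\mathbb P=\langle i|U^\dagger E_u\,U|i\rangle . \tag{2.1}$$

The effect operator $E_u$ multiplies a state with quanta $k_1,k_2,\dots$ by $u(k_1)u(k_2)\cdots$, where $0\le u\le1$ may depend on species, spin and momentum. Thus $u=1$ is inclusive and $u=0$ is a veto. The semi-inclusive projectors of Ref. [16] follow by choosing indicator functions and differentiating in $u$.

Suppose that a particle $\chi$ couples through $\chi J$. To lowest order in this coupling, its inclusive decay rate is

$$\Gamma=\frac{\operatorname{Im}\Pi(q)}{q^0},\qquad \Pi(q)=i\int d^dx\,e^{iq\cdot x}\,\theta(x^0)\,\langle[J(x),J(0)]\rangle . \tag{2.2}$$

Inclusive annihilation through a local vertex is governed by the same function.

### 2.2 Propagators and Functions

For a line $e$ with later end $a$ and earlier end $b$, write

$$W_e^+=\langle\phi_a\phi_b\rangle,\qquad W_e^-=\langle\phi_b\phi_a\rangle ,$$

with the usual minus sign in $W^-$ for fermions. The Feynman and retarded propagators of Ref. [1] are then

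$$F_e=W_e^+,\qquad R_e=W_e^+-W_e^- . \tag{2.3}$$

We will need regulated and dressed scalar lines. We specify them by their Euclidean propagators $\int_0^\infty ds\,w(s)e^{-sk^2}$, with

$$w(s)=s^b\,P(\ln s)\,e^{-m^2s}\left(\frac{\Lambda^2s}{1+\Lambda^2s}\right)^{N}. \tag{2.4}$$

Here $P$ is a real polynomial, $m\ge0$, $0\le b<d/2-1$ and $N\ge d/2$. The last factor is an ultraviolet (UV) regulator, which we hold fixed. An ordinary line has $b=0$ and $P=1$.

Define $\tau=(x^0+x^{d-1})/2$, $z=(x^0-x^{d-1})/2$ and $k^\pm=k^0\pm k^{d-1}$. For $\tau>0$,

$$W^+(x)=\int_{k^+>0}\frac{dk^+\,d^{d-2}k_\perp}{2(2\pi)^{d-1}k^+}\;w\!\left(\frac{i\tau}{k^+}\right)e^{-i\tau k_\perp^2/k^+-ik^+z+ik_\perp\cdot x_\perp}
=\int_0^{i\infty}\frac{ds\;w(s)}{(4\pi s)^{d/2}}\,e^{x^2/4s}, \tag{2.5}$$

and $W^-$ is the complex conjugate. For $x^2<0$, the last contour can be rotated onto the positive real axis, so $W^+$ is real. Hence $R$ vanishes at spacelike separation for all of these lines.

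The weight (2.4) has the majorant

$$\hat w(s)=s^b(1+|\ln s|)^{\deg P}e^{-m^2s}\min(1,\Lambda^2s)^N .$$

Checking each factor in turn gives, for some constants $C$ and $p$,

$$|w(e^{i\varphi}s)|\le C(\cos\varphi)^{-p}\,\hat w(s\cos\varphi),\qquad |\varphi|<\pi/2 . \tag{2.6}$$

### 2.3 Schwinger Parameterisation

Let $G$ be a connected graph with $n$ vertices and $L$ loops, in which momentum $q$ enters at $y$ and leaves at $x$. Pieces attached at a single vertex are constants, and we absorb them into the masses and couplings. Every line then lies on a self-avoiding path from $y$ to $x$.

For $Q^2=-q^2>0$, the Feynman integral is [17]

$$\Pi_G=(4\pi)^{-dL/2}\int_{\alpha_e>0}\prod_e d\alpha_e\,w_e(\alpha_e)\;\mathcal U^{-d/2}e^{-Q^2\rho},\qquad \mathcal U=\sum_T\prod_{e\notin T}\alpha_e , \tag{2.7}$$

where $T$ runs over spanning trees. If the $\alpha_e$ are read as resistances, $\rho$ is the resistance between $y$ and $x$. Equivalently, $\rho\,\mathcal U$ is the sum of $\prod_{e\notin F}\alpha_e$ over spanning two-forests $F$ that separate $x$ from $y$. A unit current from $y$ to $x$ puts the current

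$$I_e=\mathcal U^{-1}\sum_T\pm\prod_{f\notin T}\alpha_f \tag{2.8}$$

through line $e$, where the sum is over trees whose $y$–$x$ path contains $e$.

Let $\hat\Pi_G$ be Eq. (2.7) with $\hat w$ in place of $w$. We call $G$ *Euclidean convergent* if $\hat\Pi_G<\infty$ for all $Q^2>0$.

## 3 Diagrams and Rules

**Result 1.** To all orders in every coupling, Eq. (2.1) is generated by the following rules.

1. Draw every Wick graph, with its usual couplings, symmetry factor and initial-state wavefunctions.
2. Take each line to be either *ordinary* or *measured*. A measured line runs from an end labelled $\sigma=+$ to an end labelled $\sigma=-$, and is the Wightman function weighted by $u(k)-1$. Quanta of $|i\rangle$ count as $+$ and those of $\langle i|$ as $-$. A vertex touching a measured line is *marked*, and carries a single label.
3. Order the vertices in time. Let $E_v$ be the set of ordinary lines joining $v$ to later vertices.
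4. A marked vertex gives $-i\sigma_v\prod_{e\in E_v}W_e^{\sigma_v}$.
5. An unmarked vertex gives $-i\kappa_v$, where
$$\kappa_v=\prod_{e\in E_v}W_e^+-\prod_{e\in E_v}W_e^- . \tag{3.1}$$
6. Integrate over the ordered vertices.

The kernel $\kappa_v$ vanishes if $E_v$ is empty, or if all its lines are spacelike. Every unmarked vertex therefore lies in the causal past of a marked one. For two lines to the same vertex, $\kappa_v=2FR-R^2$, which is the retarded self-energy noticed in Ref. [1] up to normalisation.

The factorisation in Rule 5 is that of Ref. [7], and weighted cut lines were used in Ref. [18]. We give the short derivation because it settles the conjecture and is needed later.

### 3.1 Deriving the Rules

Expand $U$ and $U^\dagger$, labelling their vertices $\sigma=+$ and $\sigma=-$. Each vertex carries $-i\sigma$. Since $E_ua^\dagger(k)=u(k)a^\dagger(k)E_u$ and $E_u|0\rangle=|0\rangle$, Wick's theorem holds with a factor $u(k)$ on each contraction that crosses $E_u$. Writing $u=1+(u-1)$ separates ordinary from measured lines.

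Now take an ordinary line with earlier end $v$. If $\sigma_v=+$, the field at $v$ stands to the right of the later field, whichever side the latter is on. If $\sigma_v=-$, it stands to the left. The line therefore equals $W^{\sigma_v}$. Ordinary lines from the initial state do not depend on $\sigma_v$ at all. Fermion signs depend only on the graph, because the vertices are Grassmann even.

The sum over the label of each unmarked vertex thus factorises, and gives Eq. (3.1).

### 3.2 Recovering the Conjectured Rules

In Section 5.2 of Ref. [1], the initial species is vetoed, everything else is inclusive, and only two vertices involve the initial species. No contraction of that species can cross $E_u$. The ket therefore attaches to a $+$ vertex and the bra to a $-$ vertex. All other labels are summed, giving

$$\kappa_v=\prod_{E_v}F-\prod_{E_v}(F-R). \tag{3.2}$$

The conjectured rules now follow.

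- The latest vertex is attached to an initial state, because otherwise its kernel vanishes (their Rule 2).
- Every vertex not attached to an initial state has a retarded line to a later vertex. Its other lines may be of either type (their Rules 4 and 5).
- The earlier initial-state vertex gives $\prod F$ for one momentum flow and $\prod(F-R)$ for the other. A retarded chain between the two initial states thus fixes the flow (their Rule 6).

Time ordering labels the vertices, so the remaining symmetry factors are $1/r!$ for $r$ identical parallel lines and $1/(2^rr!)$ for $r$ identical self-loops. A diagram with $n$ vertices and $n_R$ retarded lines has the phase

$$-(-i)^n(-1)^{n-2}(-1)^{n_R}=-i^n(-1)^{n_R}. \tag{3.3}$$

Ref. [1] has $(-i)^n$ in place of $i^n$. The two agree in its models, where $n$ is even. For odd $n$, Eq. (3.3) is the correct form.

### 3.3 Uniqueness of the Causal Combination

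The function $\Pi$ is the response of $\langle J(x)\rangle$ to a source at $y$, so every vertex except $x$ receives a kernel (3.1). These kernels depend only on which end of each line is later. We may therefore group the time orderings into acyclic orientations $o$ of $G$, with arrows pointing to the future and with $x$ as the only sink:

$$\Pi_{G,o}(q)=i^{\,n-1}\int\prod_{v\ne y}d^dx_v\;e^{iq\cdot(x-y)}\,\Theta_o\prod_{v\ne x}\kappa_v . \tag{3.4}$$

Here $\Theta_o$ orders the two ends of each line, and $\Pi=\sum_Gc_G\sum_o\Pi_{G,o}$. The constant $c_G$ contains the couplings, the symmetry factor and $(-1)^{n-2}$.

Expanding the product with Eq. (3.2) gives the diagrams of Ref. [1] in which a retarded chain joins the initial states. Can any smaller group of them stand alone?

Give each line its own mass, without a regulator, and consider a general combination

$$K_c=\sum_{\epsilon}c_\epsilon\prod_eW_e^{\epsilon_e},\qquad \epsilon_e=\pm .$$

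We make two definitions.

- $K_c$ is *retarded* if it is a combination of monomials in $F$ and $R$, each with at least one $R$ in every $E_v$, $v\neq x$.
- $K_c$ *decouples* if heavy loops do not contribute at finite separation. Precisely, let the masses on any cycle of $G$ be $M+\mu_e$, with the $\mu_e$ and all other masses arbitrary and fixed. Then $\int K_c\,h$ must fall faster than every power of $M$, for each test function $h$ supported where all lines are timelike and ordered by $o$.

**Result 2.** $K_c$ is retarded and decouples if and only if it is a multiple of $\prod_{v\ne x}\kappa_v$. Any other retarded combination contains a contribution of order $M^{d-1-r}$ from some cycle of length $r$.

Each $\epsilon$ defines an energy flow, forwards in time along $W^+$ lines and backwards along $W^-$ lines. Appendix A shows that $K_c$ decouples exactly when $c_\epsilon=0$ for every flow containing a directed cycle. It also gives the stated power of $M$.

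Every flow in $\prod\kappa_v$ is acyclic. Indeed, it follows a total order: the $+$ vertices by increasing time, then $x$, then the $-$ vertices by decreasing time.

Conversely, suppose that $K_c$ is retarded and contains only acyclic flows. It vanishes when $W^+=W^-$ on $E_v$, so

$$\sum_{\text{signs on }E_v}c_\epsilon=0 \tag{3.5}$$

for each $v\neq x$, with all other signs fixed.

Let $v$ be the second-latest vertex in a total order compatible with $o$. All lines of $E_v$ end on $x$, so an acyclic flow gives them a common sign. Eq. (3.5) then reads $c_{(+,\epsilon')}=-c_{(-,\epsilon')}\equiv c'_{\epsilon'}$, and $K_c=\kappa_vK_{c'}$.

If $c'_{\epsilon'}\ne0$, both directions of $E_v$ give acyclic flows. Hence $\epsilon'$ contains no directed path between $v$ and $x$ in either direction, and it stays acyclic when $v$ and $x$ are merged. The other sets $E_w$ and their conditions (3.5) are unchanged by the merger. Induction on the number of vertices proves Result 2.

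In particular, if $G$ has a loop, no non-empty proper subset of these diagrams decouples. In four dimensions, a heavy bubble contributes at order $M$ and a heavy triangle at order $M^0$, at finite separation. Related non-local UV divergences have been seen at low orders [19]. Eq. (3.4) is therefore the smallest unit for which IR finiteness can sensibly be sought.

## 4 Inclusive Decay: Ordinary Time

With ordinary time ordering, even these units can diverge. Take the interaction $g_\chi\phi^2\chi+g_h\phi^2h$ of Ref. [1], with $\phi$ and $h$ massive and a smooth cutoff on spatial momenta.

The self-energy graph has $\phi$ lines $xy$, $xa$ and $by$, and a $\phi h$ bubble between $a$ and $b$. Choose the orientation in which $b$ precedes both $a$ and $y$. Set $\mathbf q=0$ and $t=t_x-t_y>0$, and begin the evolution at time $-T$.

At momentum $\mathbf k$, the bubble is $\int d\nu_{\mathbf k}(E)\,e^{-iE(t_a-t_b)}$. The measure $\nu_{\mathbf k}$ is positive and is supported on $E>\omega=(\mathbf k^2+m_\phi^2)^{1/2}$. The three kernels give

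$$i^3\kappa_y\kappa_a\kappa_b=\frac{\sin\omega t}{\omega^3}\,\sin\omega(t_x-t_a)\int d\nu_{\mathbf k}(E)\,\sin\big[E(t_a-t_b)+\omega(t_y-t_b)\big]. \tag{4.1}$$

For $t_a<t_y$, the $t_b$ integral of the last sine is

$$\frac{\cos\omega(t_y-t_a)-\cos[E(t_a+T)+\omega(t_y+T)]}{E+\omega}.$$

In the $t_a$ integral, the only non-oscillating term is the $\tfrac12\sin\omega t$ contained in $\sin\omega(t_x-t_a)\cos\omega(t_y-t_a)$. The region $t_y<t_a<t_x$ is bounded in $T$. At fixed $t$, this orientation therefore contributes

$$\frac T2\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\,\frac{\sin^2\omega t}{\omega^3}\int\frac{d\nu_{\mathbf k}(E)}{E+\omega}+O(1). \tag{4.2}$$

The coefficient of $T$ is positive, so the term has no limit as $T\to\infty$. It cancels only against the orientation with the bubble reversed. By Lorentz invariance, no other timelike ordering direction can help.

## 5 Inclusive Decay: Null Time

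We now use $\tau$ to order the vertices in Eq. (3.4). The integrand remains manifestly causal, since each vertex other than $x$ must lie in the causal past of a later neighbour.

The integrals over $z$ and $x_\perp$ are only conditionally convergent, so they need a prescription. We insert in Eq. (2.5) a smooth cutoff $0\le\eta(k^+,k_\perp)\le1$, with compact support in $k^+>0$. We integrate over $z$ and $x_\perp$, then over $\tau$ with $\operatorname{Im}q^->0$, and finally let $\eta\to1$ pointwise.

Call $o$ *bipolar* if $y$ is its only source, as well as $x$ being its only sink. Let $\mathcal C_o$ be the set of $\alpha$ for which every current $I_e$ flows along $o$.

**Result 3.** Let $G$ be Euclidean convergent, and let $q^+>0$. Then:

1. $\Pi_{G,o}=0$ unless $o$ is bipolar.
2. For bipolar $o$, the limit $\eta\to1$ exists, does not depend on the choice of cutoffs, and is the analytic continuation from $Q^2>0$ of
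$$\Pi_{G,o}=(4\pi)^{-dL/2}\int_{\mathcal C_o}\prod_ed\alpha_e\,w_e(\alpha_e)\;\mathcal U^{-d/2}e^{-Q^2\rho}. \tag{5.1}$$
3. At timelike $q$, the limit exists as a distribution. If all lines are massless, it is an analytic function of $q^2>0$.
4. $\operatorname{Im}\Pi_{G,o}=0$ for $q^2<M_o^2$, where $M_o$ is the smallest total mass of a cut directed from $y$ to $x$.
5. $\sum_o\Pi_{G,o}=\Pi_G$.

Each term is thus causal, Lorentz invariant and IR finite, and has a physical threshold. The number of terms is the number of bipolar orientations, which is Crapo's beta invariant of $G$ with the line $xy$ added [20].

### 5.1 Integrating over the Null Planes

Expand $\prod\kappa_v$ into choices of $\sigma_v$. At fixed $\tau$, the cut-off lines are Schwartz functions of $z$ and $x_\perp$. Integrating over these coordinates conserves $k^+$ and $k_\perp$ at each vertex. For $v\ne x$,

$$\sigma_v\sum_{e\in E_v}k_e^+=\delta_{vy}\,q^++\sum_{w\text{ earlier}}\sigma_w\sum_{e:\,w\to v}k^+_e . \tag{5.2}$$

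Suppose that some $\sigma_v=-$, and take the earliest such vertex. The left-hand side is negative and the right-hand side is not, so this term vanishes. Only the term with all $\sigma_v=+$ survives.

Eq. (5.2) also has no solution if a vertex other than $y$ is a source. This proves Part 1. Setting $\tau_y=0$, all vertices now satisfy $0\le\tau_v\le\tau_x$, so the remote past responsible for Eq. (4.2) is absent.

Let $\tau_e>0$ be the null-time difference along $e$. Using $d^dx=2\,d\tau\,dz\,d^{d-2}x_\perp$, we are left with

$$\Pi_{G,o}^\eta=\frac{i^{\,n-1}}{[2(2\pi)^{d-1}]^L}\int\prod_{v\ne y}d\tau_v\,\Theta_o\,e^{iq^-\tau_x}\int\prod_e\left[\frac{dk_e^+\,d^{d-2}k_{e\perp}}{k_e^+}\,\eta\;w_e\!\left(\frac{i\tau_e}{k_e^+}\right)e^{-i\tau_ek_{e\perp}^2/k_e^+}\right]\prod_{v\ne y}\delta_v , \tag{5.3}$$

where $\delta_v$ imposes momentum conservation at $v$.

### 5.2 Rotating the Contour

Write $k_{e\perp}=(k_e^+/q^+)\,q_\perp+l_e$, so that $l$ is conserved at every vertex with no external source. Summation by parts gives $\sum_e\tau_ek_e^+=\tau_xq^+$ and $\sum_e\tau_el_e=0$. The exponent in Eq. (5.3) is therefore

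$$-i\left(Q^2\frac{\tau_x}{q^+}+\sum_e\frac{\tau_e}{k_e^+}\,l_e^2\right),\qquad Q^2=q_\perp^2-q^+q^- . \tag{5.4}$$

Since $\operatorname{Im}q^->0$, we have $Q^2=|Q^2|e^{-i\psi}$ with $0<\psi<\pi$.

The region $\Theta_o$ is a cone, so we may rotate the common scale of the times. Put $i\tau_v=e^{i\varphi}t_v$ with $t_v$ real, and lower $\varphi$ from $\pi/2$ to $\psi/2$. Throughout the rotation, $\cos\varphi\ge0$ and $\operatorname{Re}(e^{i\varphi}Q^2)>0$. The momenta lie in a compact set, the weights grow at most polynomially, and $t_v\le t_x$. The arc at infinity therefore vanishes.

Next, trade each $k_e^+$ for $\alpha_e=t_e/k_e^+$. Conservation of $k^+$ becomes Kirchhoff's law, with potentials $t_v$, resistances $\alpha_e$ and total current $q^+$. Its solution is unique and has $t_x=q^+\rho$. The solution satisfies $\Theta_o$ exactly when $\alpha\in\mathcal C_o$.

By the matrix-tree theorem, the $t$ integrals of the delta functions give $\prod_e\alpha_e/\mathcal U$. Hence

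$$\prod_{v\neq y} dt_v\;\Theta_o\prod_e\frac{dk_e^+}{k_e^+}\prod_{v\ne y}\delta(k^+\text{ at }v)\;\longrightarrow\;\mathbf 1_{\mathcal C_o}\,\frac{\prod_ed\alpha_e}{\mathcal U}. \tag{5.5}$$

### 5.3 Removing the Cutoff

We first bound the integral. Replace the integrand by its modulus and $\eta$ by $1$. The Gaussian integral over $l$ then gives $(\pi/\cos\varphi)^{L(d-2)/2}\,\mathcal U^{-(d-2)/2}$. At $\varphi=\psi/2$, we also have $\operatorname{Re}(e^{i\varphi}Q^2)=|Q^2|\cos\varphi$. Using Eq. (2.6) and rescaling $\alpha\to\alpha/\cos\varphi$, we find

$$|\Pi_{G,o}^\eta(q)|\le C'\,\big(\cos\tfrac\psi2\big)^{-p'}\,\hat\Pi_G(|Q^2|), \tag{5.6}$$

with constants independent of $\eta$.

Dominated convergence now allows $\eta\to1$. The constants combine as $[2(2\pi)^{d-1}]^{-L}\pi^{L(d-2)/2}=(4\pi)^{-dL/2}$. The result is Eq. (5.1) with every $\alpha_e$, including those in the measure, replaced by $e^{i\varphi}\alpha_e$. This is the analytic continuation of Eq. (5.1), which proves Part 2.

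Near any compact set of real timelike momenta, Eq. (5.6) is a uniform bound by a power of $1/\operatorname{Im}q^-$. An analytic function with such a bound has a distributional boundary value. Its action on a test function is an absolutely convergent integral over $\operatorname{Im}q^->0$, with a weight that compensates this power [21, Theorem 3.1.11 and its proof]. The boundary values therefore converge as $\eta\to1$.

If all lines are massless, $|w(e^{i\varphi}s)|\le C\hat w(s)$ for $|\varphi|\le3\pi/4$. We may then rotate Eq. (5.1) to $\varphi=3\pi/4$, where it converges absolutely in a neighbourhood of $\psi=\pi$. This completes Part 3.

### 5.4 Thresholds and the Total Rate

For $\alpha\in\mathcal C_o$, each level $0<t<\rho$ of the unit-current potential defines a directed cut carrying total current $1$. By the Cauchy–Schwarz inequality,

$$\sum_e\alpha_em_e^2=\int_0^\rho dt\sum_{e\in\text{cut}(t)}\frac{m_e^2}{I_e}\;\ge\;\rho\,M_o^2 . \tag{5.7}$$

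For $Q^2>-M_o^2$, it follows that $\sum\alpha_em_e^2+Q^2\rho\ge\delta\,(\sum\alpha_em_e^2+\Lambda^2\rho)$ for some $\delta>0$. After rescaling $\alpha$, Eq. (5.1) is dominated by a multiple of $\hat\Pi_G(\Lambda^2)$. It is therefore convergent and real, which proves Part 4.

Finally, every line lies on a path from $y$ to $x$, so none of the rational functions (2.8) vanishes identically. For almost every $\alpha$, all currents are non-zero, and their directions form a bipolar orientation. The cells $\mathcal C_o$ thus partition the domain of Eq. (2.7) up to a set of measure zero. This proves Part 5. It also shows that our prescription loses no contribution from $k^+=0$.

### 5.5 Example: First-Order Corrections

Consider the $O(g_\chi^2g_h^2)$ decay of Ref. [1] in four dimensions, with massive $\phi$ and massless $h$. Apart from counterterms, there are three topologies. With $\tau_x>\tau_a>\tau_b>\tau_y$ and $W\equiv W^+$, their kernels are

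$$\begin{aligned}
\text{vertex:}&\quad R^\phi_{xa}\,\big(W^\phi_{xb}W^h_{ab}-\text{c.c.}\big)\big(W^\phi_{ay}W^\phi_{by}-\text{c.c.}\big),\\
\text{self-energy:}&\quad R^\phi_{xa}\,\big(W^\phi_{ab}W^h_{ab}-\text{c.c.}\big)\big(W^\phi_{by}W^\phi_{xy}-\text{c.c.}\big),\\
\text{oscillation:}&\quad \big((W^\phi_{xa})^2-\text{c.c.}\big)\,R^h_{ab}\,\big((W^\phi_{by})^2-\text{c.c.}\big).
\end{aligned} \tag{5.8}$$

The vertex graph has one further, equal term with $a\leftrightarrow b$. These four terms replace the diagrams in Figs. 5.8–5.10 of Ref. [1].

Each is IR finite. At large $\alpha_h$, either $\mathcal U^{-2}$ falls as $\alpha_h^{-2}$, or the $h$ line is a bridge and $\rho\ge\alpha_h$. The graphs are therefore Euclidean convergent.

## 6 Gauge Theories

Now consider a massless four-dimensional theory with dimensionless couplings, such as quantum electrodynamics or quantum chromodynamics in the Feynman gauge. Any indices on $J$ are contracted to form a scalar.

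We use the skeleton expansion, in which no set of internal vertices is joined to the rest of the graph by fewer than three lines. In a mass-independent scheme, each order of a dressed Euclidean propagator is a polynomial in $\ln k^2$ multiplying one of

$$\frac{1}{k^2},\qquad \frac{\gamma\cdot k}{k^2},\qquad \frac{k^\mu k^\nu}{k^4}.$$

The regulated lines thus have weights (2.4) with $m=0$, multiplied by numerators. The first two have $b=0$ and the last has $b=1$. We take $N$ large enough for the order considered.

**Result 4.** Every skeleton graph is a finite sum, with coefficients polynomial in $q^2$, of null-ordered terms (3.4) for the same graph with scalar lines in dimensions $4+2j$, $j\geq0$. Each term is manifestly causal, IR finite and analytic for $q^2>0$.

The reduction is the standard dimension shift [22]. After taking traces, the numerator is a polynomial in the line momenta $k_e$ and in $q$. Gaussian integration replaces each factor $k_e$ by $I_eq$, or pairs it with another factor $k_f$ to give $\tfrac12C_{ef}\delta^{\mu\nu}$, where [17]

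$$C_{ef}=\mathcal U^{-1}\sum_S\pm\prod_{g\notin S}\alpha_g . \tag{6.1}$$

Here $S$ runs over connected spanning subgraphs with exactly one cycle, which must contain $e$ and $f$.

Expand all the $I_e$ and $C_{ef}$ into monomials. A term with $j$ such factors multiplies the integrand of Eq. (2.7) by

$$\text{const}\times(Q^2)^a\;\mathcal U^{-j}\prod_e\alpha_e^{b_e'} . \tag{6.2}$$

The resistance $\rho$ does not depend on the dimension. This term is therefore a scalar graph in $4+2j$ dimensions, with weights $s^{b_e'}w_e(s)$.

Each monomial is multilinear, so $b'_e\le j$. A line with $b_e=1$ carries its own numerator factors, whose monomials do not contain $\alpha_e$, so $b_e'\le j-1$ for such a line. In both cases $b_e+b_e'\le j<(4+2j)/2-1$, as Eq. (2.4) requires.

Appendix B proves that every one of these scalar graphs is separately Euclidean convergent. Result 3 applies to each, and Result 4 follows.

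The extra dimensions are spacelike, so a future-directed causal vector remains causal when projected to four dimensions. Every vertex in every term therefore lies in the four-dimensional causal past of $x$.

## 7 Conclusions

We have proved and extended the rules of Refs. [1, 2], and answered their IR question for inclusive rates. The original diagrams must be combined into one retarded kernel per vertex, and no other retarded combination decouples. With ordinary time ordering, the resulting terms can still diverge. With null time ordering, each is a cell of the Euclidean integral and inherits its convergence. No cancellation between terms is then needed, and real emission is never separated from virtual correction.

The scope of the finiteness results should be kept clear. They hold at a fixed UV regulator, to all orders in the interactions of the decay products and to lowest order in the coupling of the initial state. In gauge theories, the finite terms arise after tensor reduction. They are not individually gauge invariant, and we do not claim that the unreduced null-ordered commutators are separately finite. Result 1 covers semi-inclusive measurements, but we have not established their IR finiteness, which would be the natural next step.

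## Appendix A: Decoupling of Heavy Loops

At future timelike separation with proper time $\lambda$, a line of mass $M+\mu$ has the asymptotic form

$$W^+\sim M^{(d-3)/2}\,e^{-i(M+\mu)\lambda}\,\big[a(\lambda)+O(1/M)\big],$$

where $a\ne0$ and the expansion may be differentiated. For a cycle $Z$ of length $r$, the rapidly varying factor is $e^{-iM\Phi}$, with $\Phi=\sum_{e\in Z}\epsilon_e\lambda_e$.

Let $n_e$ be the future-pointing unit vector along $e$. The gradient of $\Phi$ at a vertex is the sum of the $n_e$ flowing in, minus the sum of those flowing out.

If the flow on $Z$ is not a directed cycle, both lines of $Z$ flow into some vertex. The gradient there is a sum of two future timelike vectors and cannot vanish. Repeated integration by parts gives decay faster than any power of $M$. Combinations of acyclic flows therefore decouple.

If the flow on $Z$ is a directed cycle, $\Phi$ is stationary exactly when the vertices of $Z$ lie on one straight timelike line, and $\Phi=0$ there. Such configurations are allowed: place all vertices of $G$ on the time axis, in an order compatible with $o$.

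Near this configuration, let $\delta_i\ne0$ and $\boldsymbol\Delta_i$ be the successive time and space displacements around the cycle. Since $\sum\delta_i=0$,

$$\Phi=\sum_i\operatorname{sgn}(\delta_i)\sqrt{\delta_i^2-\boldsymbol\Delta_i^2}=-\sum_i\frac{\boldsymbol\Delta_i^2}{2\delta_i}+\cdots . \tag{A.1}$$

The null directions of this quadratic form are those for which $\boldsymbol\Delta_i/\delta_i$ is independent of $i$. These are precisely the directions tangent to the stationary set. The transverse Hessian is therefore non-degenerate, with rank $(d-1)(r-2)$.

Stationary phase gives the power $M^{r(d-3)/2-(d-1)(r-2)/2}=M^{d-1-r}$. Its coefficient is the integral, over the stationary set, of $h$ multiplied by

$$B\,e^{-i\sum_Z\epsilon_e\mu_e\lambda_e}A_++\bar B\,e^{+i\sum_Z\epsilon_e\mu_e\lambda_e}A_- . \tag{A.2}$$

Here $B\neq0$, and $\epsilon_e$ refers to one of the two directions around $Z$. The quantities $A_\pm$ are the sums of $c_\epsilon\prod_{e\notin Z}W_e^{\epsilon_e}$ over flows that circulate around $Z$ in each direction.

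Decoupling requires Eq. (A.2) to vanish for all $\mu_e$, so $A_+=A_-=0$. At fixed timelike separation, $W^+$ and $W^-$ are linearly independent functions of the mass, as their asymptotic forms show. Varying the remaining masses then gives $c_\epsilon=0$ for every flow circulating around $Z$. This holds for each cycle $Z$, as claimed in Section 3.3.

## Appendix B: Convergence of the Reduced Graphs

We adapt Euclidean power counting [23] to the individual monomials of Section 6.

Let $\mathfrak m/\mathcal U$ be a term of $I_e$, and let $g$ be any line on its path. Then $\mathfrak m$ is a monomial of $\mathcal U$, and $\alpha_g\mathfrak m$ is a monomial of $\rho\,\mathcal U$. For a term of $C_{ef}$, with $g$ any line on its cycle, $\alpha_g\mathfrak m$ is a monomial of $\mathcal U$. The two cases give

$$\frac{\mathfrak m}{\mathcal U}\le\Big(\frac{\rho}{\alpha_g}\Big)^{1/2}\quad\text{and}\quad\frac{\mathfrak m}{\mathcal U}\le\frac1{\alpha_g}. \tag{B.1}$$

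Each numerator factor $k_e$ is thus bounded by $\alpha_g^{-1/2}$, where $\alpha_g$ is the largest parameter on its path or cycle. Powers of $\rho$ are absorbed by half of the exponent $Q^2\rho$.

Work in a sector $\alpha_1\le\alpha_2\le\cdots$, where $\mathcal U$ is comparable to a single monomial. Let $k_0$ be the first index at which lines $1,\dots,k_0$ connect $x$ to $y$. Then $\rho$ is comparable to $\alpha_{k_0}$. The integrals over $\alpha_1,\dots,\alpha_{k_0}$ converge, at large values because of $e^{-Q^2\rho/2}$ and at small values because $N$ is large.

It remains to integrate over the ratios $\alpha_{k+1}/\alpha_k\geq1$ for $k\ge k_0$. Fix $k$, call the lines beyond it *soft*, and denote their set by $\Sigma$. The other lines divide the vertices into $V$ connected components. One of these, $c_0$, contains both $x$ and $y$.

When the soft parameters are scaled by $\xi^{-2}$, our bound, including the measure, scales as $\xi^{\omega}$ up to logarithms, with

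$$\omega=4(|\Sigma|-V+1)-2\sum_{e\in\Sigma}(1+b_e)+n_\Sigma . \tag{B.2}$$

Here $n_\Sigma$ counts the numerator factors whose path or cycle meets $\Sigma$. We must show that $\omega>0$.

Assign dimension $1$ to the end of a boson or ghost line and $3/2$ to the end of a fermion line, adding $1$ for each vertex derivative acting there. The two ends of a line with $n_e$ numerator factors have total dimension $2+n_e-2b_e$.

Let $D_c$ be the total dimension of the soft ends attached to component $c$. Let $X_c$ count the numerator factors on the non-soft lines of $c$ whose path or cycle meets $\Sigma$. Eq. (B.2) becomes

$$\omega=D_{c_0}+X_{c_0}+\sum_{c\ne c_0}(D_c+X_c-4). \tag{B.3}$$

In a skeleton graph, each $c\ne c_0$ has at least three soft ends, and fermion ends come in pairs. Hence $D_c\ge4$, unless there are exactly three boson or ghost ends without derivatives, in which case $D_c=3$.

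In that case, since every vertex of $c$ has dimension four,

$$4\,|c|=3+\sum_{e\text{ non-soft in }c}(2+n_e-2b_e),$$

where $|c|$ is the number of its vertices. The non-soft lines of $c$ therefore carry an odd number of numerator factors, which cannot all pair with one another. One is either replaced by $I_eq$ or paired with a factor elsewhere. Its path or cycle must use a soft line, so $X_c\ge1$.

Every term of the sum in Eq. (B.3) is thus non-negative, and $\omega\ge D_{c_0}\ge1$. All the ratio integrals converge, with any powers of logarithms. Each reduced graph is therefore Euclidean convergent.
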